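\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\I{{\mathcal I}}
\def\N{{\mathcal N}}
\def\X{{\mathfrak X}}
\def\Y{{\mathfrak Y}}
\def\Gr{\operatorname{Gr}}
\def\Res{\operatorname{Res}}
\def\Spec{\operatorname{Spec}}
\def\sep{{\rm sep}}

\begin{document}

\title[Integral weight-monodromy]
{An integral weight-monodromy theorem with explicit denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weight spectral sequence of Rapoport-Zink with
$\Z_l$-coefficients for a strictly semistable subscheme of degree $d$ of
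$\PP^m$. We prove that it degenerates at $E_2$, and in equal characteristic
satisfies the weight-monodromy conjecture, up to a single integer
$D\le\exp\exp(d^c)$ which works for all $l$. The constant $c$ depends only
on $m$. The same holds in mixed characteristic when the residue
characteristic or the ramification index exceeds an explicit bound.
In large residue characteristic, and for families over $\F_q[t]$, we obtain
bounds with one exponential, which are optimal apart from the value of $c$.
As an application, we make Gabber's torsion-freeness theorem effective,
uniformly in the base field.
\end{abstract}

\maketitle

\section{Introduction}
\label{SectionIntroduction}

Let $\O_K$ be a henselian discrete valuation ring with fraction field $K$,
uniformizer $\pi$, normalized valuation $v_K$, and residue field $F$ of
characteristic $p\ge0$. Let $\X\subset\PP^m_{\O_K}$ be a closed subscheme
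which is {\em strictly semistable} of relative dimension $n$, that is,
Zariski locally \'etale over $\O_K[z_0,\ldots,z_n]/(z_0\cdots z_r-\pi)$.
Write $\X^{(k)}$ for the disjoint union of the $k$-fold intersections of
components of the special fiber. For each prime $l\ne p$, the
{\em weight spectral sequence} exists with integral coefficients
(\cite{RZ}, Satz 2.10, \cite{Saito}):
$$
 E_1^{-r,\,w+r}=\bigoplus_{k\ge\max\{0,-r\}}
 H^{w-r-2k}\big(\X^{(2k+r+1)}_{F^{\sep}},\Z_l(-r-k)\big)
 \ \Rightarrow\ H^w(\X_{K^{\sep}},\Z_l).
$$
Its differential $d_1$ is made of restriction and Gysin maps. It carries a
monodromy operator $N\colon E_1^{i,j}(1)\to E_1^{i+2,j-2}$.

Consider first this spectral sequence tensored with $\Q_l$. It degenerates at
$E_2$ (\cite{NakayamaDeg}, \cite{TIto}). T.\ Ito proved that, in equal
characteristic, $N^r$ gives an isomorphism between the $E_2$-terms of indices
$(-r,w+r)$ and $(r,w-r)$ (\cite{TIto}, Theorem 1.1). This is the
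{\em weight-monodromy conjecture}; earlier cases are in \cite{WeilII} and
\cite{Terasoma}. Over $\Z_l$ the isomorphism fails already for curves, where the
cokernel of $N$ is the $l$-part of the component group of the Jacobian.
Our main theorem bounds the failure in all dimensions, for all $l$ at once,
in terms of $m$ and the degree alone.

\begin{thm}
\label{MainTheorem}
There is an effectively computable constant $c=c(m)$ with the following
property. Suppose that the fibers of $\X$ have degree $\le d$, where $d\ge2$.
Then there is a positive integer $D\le\exp\exp(d^c)$ such that the following
hold for every prime $l\ne p$.
\begin{enumerate}
\item $D$ kills the torsion of $H^w(\X_{K^{\sep}},\Z_l)$ and of
$E_s^{i,j}$ for all $w,i,j$ and $s\ge1$. Moreover $D\cdot d_s=0$ for $s\ge2$.
\item Assume that $K$ is of equal characteristic, or that
$p>\exp\exp(d^c)$, or that $p>0$ and $v_K(p)>\exp(d^c)$.
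Then $D$ kills the kernel and the cokernel of
$N^r\colon E_2^{-r,\,w+r}(r)\to E_2^{r,\,w-r}$ for all $r\ge0$ and $w$.
\end{enumerate}
\end{thm}

In two situations one exponential suffices, and it cannot be removed.

\begin{thm}
\label{SharpTheorem}
For a suitable $c=c(m)$, the following hold in addition.
\begin{enumerate}
\item If $p=0$ or $p>\exp\exp(d^c)$, we can take $D\le\exp(d^c)$.
\item If $\O_K$ is the henselization of $\F_q[t]$ at $(t)$, and $\X$ is defined
by forms of degree $\le d$ whose coefficients are polynomials in $t$ of degree
$\le d$, we can take $D\le q^{d^c}$.
\item Let $m=2$ and fix $p\ge0$. For infinitely many $d$ there is an $\X$ for
which necessarily $D\ge\exp(\sqrt d)$. If $p>0$, it can be chosen as in
{\rm (2)} with $q\le p\,d^c$.
\end{enumerate}
\end{thm}

The closest earlier work is that of K.\ Ito \cite{KIto}. For a fixed $\X$ and
all but finitely many $l$, he proved the degeneration with coefficients $\Z_l$
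and $\F_l$, and the torsion analogue of the weight-monodromy conjecture in equal
characteristic. Thus some integer $D$ was known to exist in those cases.
His proof uses Gabber's theorem that the $\Z_l$-cohomology of a smooth projective
variety is torsion-free for almost all $l$ \cite{Gabber}, and Cadoret's
ultraproduct version of \cite{WeilII}. It gives no bound for $D$ or for the
exceptional primes. For uniformity in families without explicit bounds, see
\cite{Orgogozo}. Explicit torsion bounds are known for N\'eron-Severi groups
\cite{Kweon} and for varieties coming from characteristic $0$ \cite{KV}.
Theorem \ref{MainTheorem} gives such a bound in all degrees and over all fields
(Corollary \ref{EffectiveGabber}).

In mixed characteristic, the rational conjecture is known for surfaces
\cite{RZ}, for complete intersections in toric varieties \cite{Scholze}, and in
further cases such as those of \cite{ItoZou} and \cite{NakkajimaNew}.
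We do not prove it in general. For given $m$ and $d$,
Theorem \ref{MainTheorem} leaves open finitely many pairs $(p,v_K(p))$.
That large $p$ or large ramification should behave like equal characteristic is
the familiar principle of Ax-Kochen and Greenberg; the point here is that the
result is integral and explicit. We also do not know whether the bound
$\exp(d^c)$ holds for every $p$.

The proof has two steps. In \S\ref{SectionWeights} we work over a finite field.
We run Deligne's tensor power argument (\cite{WeilII}, 1.8.1--1.8.4) with torsion
coefficients, where the third power turns out to be enough, and bound everything
by resultants of Weil polynomials of different weights. The idea of bounding the
weights of a variety by placing it in a degenerate fiber appears in
\cite{Scholl}. In \S\ref{SectionConstruction} we specialize to a finite field, as
in \cite{NakayamaDeg} and \cite{TIto}. We replace N\'eron's blowing up by an
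explicit parameter space, so that the arithmetic B\'ezout inequality controls the
size of that field. The upper bounds are proved in
\S\S\ref{SectionDegeneration}--\ref{SectionProof}. Consequences and the lower
bound are in \S\ref{SectionConsequence}.

\section{Some lemmas}
\label{SectionLemmas}

From now on $c$ denotes an effectively computable constant depending only on $m$,
which may increase from line to line. The parameters $d,\delta,\beta$ are $\ge2$.
Cohomology is always taken after base change to a separably closed field, where
we identify $\Z_l(1)$ with $\Z_l$. Over $\F_q$, the geometric Frobenius is denoted
by $\Phi$. For a variety $V$, let $\beta(V)$ be the maximum of
$\sum_i\dim H^i_c(V,\Q_l)$ over the primes $l$ invertible on $V$.

We collect three known bounds.

\begin{lem}
\label{KnownBounds}
Over an algebraically closed field, the following hold.
\begin{enumerate}
\item {\rm (\cite{Kleiman}, 6.11, \cite{Mumford}, Lecture 14; see also
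\cite{BM}, \S3)} The ideal sheaf of a reduced equidimensional closed subscheme of
$\PP^m$ of degree $\le d$ is $\mu$-regular for some $\mu\le d^c$.
\item {\rm (Macaulay, see \cite{Lazard})} If some forms of degree $\le\delta$ have
no common zero in $\PP^m$, the ideal they generate contains all forms of degree
$(m+1)\delta$.
\item {\rm (\cite{Katz})} If $V\subset\A^M$ is defined by equations of degree
$\le\delta$, then $\beta(V)\le6\cdot2^{M+1}((M+1)\delta+3)^{M+1}$.
\end{enumerate}
\end{lem}

In (3) we used that $M+1$ general linear combinations of the equations define the
same set. Note that (3) applies to any equidimensional closed subset of degree
$\le\delta$, since such a set is an intersection of cones of degree $\le\delta$.

\begin{lem}
\label{Elimination}
Let $k$ be a field. Consider forms on $\PP^m$ of degree $\le\delta$ whose
coefficients are polynomials over $k$ of degree $\le\delta$ in some parameters.
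Suppose that they have no common zero for some value of the parameters in an
extension of $k$. Then there is a nonzero polynomial over $k$ of degree
$\le\delta^c$ which vanishes at every value for which they have a common zero.
\end{lem}

\begin{proof}
Form the matrix of coefficients of all their monomial multiples of degree
$(m+1)\delta$. By Lemma \ref{KnownBounds} (2), it has a nonzero minor whose size
is the number of monomials of that degree. Take this minor.
\end{proof}

\begin{lem}
\label{Points}
A nonempty variety $V$ over $\F_q$ with $\beta(V)\le\beta$ has a point over an
extension of degree $\le3\beta$.
\end{lem}

\begin{proof}
There are at most $\beta$ geometric components of dimension $a=\dim V$, so one of
them is defined over an extension of degree $k\le\beta$. Take a multiple
$k'\le3\beta$ of $k$ with $Q:=q^{k'}>\beta^2$. By the trace formula and
\cite{WeilII}, 3.3.4, we have $\#V(\F_Q)\ge Q^a-\beta Q^{a-1/2}>0$.
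\end{proof}

A {\em Weil polynomial} is a monic polynomial with coefficients in $\Z$ each of
whose roots has a weight $j\in\Z$, meaning that all its complex conjugates have
absolute value $q^{j/2}$. All weights occurring below are at most $c$.

\begin{lem}
\label{Resultant}
Let $P,Q$ be Weil polynomials of degree $\le\beta$ having no weight in common.
Then $0<|\Res(P,Q)|\le q^{\beta^c}$. An element of a $\Z[\Phi]$-module which is
killed by $P(\Phi)$ and $Q(\Phi)$ is killed by $\Res(P,Q)$.
\end{lem}

\begin{proof}
The resultant is a product of at most $\beta^2$ nonzero differences of roots.
It lies in the ideal generated by $P$ and $Q$ in the polynomial ring over $\Z$.
\end{proof}

\section{Weights with torsion coefficients}
\label{SectionWeights}

In this section the base field is $\F_q$, and $l$ runs through the primes not
dividing $q$.

\subsection{Local invariants}

A {\em pointed curve} $(C,x)$ is a smooth geometrically connected curve $C$ with
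$C(\F_q)\ne\emptyset$, together with a rational point $x\notin C$ of its smooth
compactification such that $C\cup\{x\}$ is affine. Let $I_x$ be the inertia group
at $x$, acting on stalks at a geometric generic point $\bar\eta$. We fix a lift
of $\Phi$ to the decomposition group and denote it again by $\Phi$.

A {\em system of weight $w$} on $C$ is a family of lisse sheaves $\HH$ of free
$\Z_l$-modules, one for each $l$ in some set of primes, whose Frobenius
polynomials at the closed points are independent of $l$ and are Weil polynomials
of weight $w$. For a smooth projective $f\colon Z\to C$, the sheaves
$R^wf_*\Z_l$ modulo torsion form such a system \cite{WeilI}. Tensor products of
systems are systems.

\begin{lem}
\label{LFunction}
For a system $\HH$ of weight $w$, the characteristic polynomial of $\Phi$ on
$H^1_c(C,\HH\otimes\Q_l)$ is independent of $l$ and is a Weil polynomial with
weights $\le w+1$.
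\end{lem}

\begin{proof}
By \cite{WeilII}, 3.3.4, $H^1_c$ is mixed of weights $\le w+1$, while $H^2_c$ has
weight $w+2$. So $\det(1-X\Phi\mid H^1_c)$ is the numerator, in lowest terms, of
the $L$-function of $\HH$. This $L$-function lies in $1+X\Z[[X]]$ and is
independent of $l$. Its numerator has integer coefficients by Fatou's lemma.
\end{proof}

For any lisse sheaf $\G$ on $C$ there is a $\Phi$-equivariant injection
\begin{equation}
\label{Invariants}
 \G_{\bar\eta}^{I_x}\hookrightarrow H^1_c(C,\G).
\end{equation}
Indeed, for $j\colon C\to C\cup\{x\}$, the left side is the stalk of
$j_*\G/j_!\G$ at $x$, and $H^0_c(C\cup\{x\},j_*\G)=0$.

\begin{prop}
\label{KeyProp}
Let $\HH$ be a system of weight $w$ on a pointed curve $(C,x)$, and $P$ a Weil
polynomial with weights $>w$. Assume that $\deg P$, the rank of $\HH$ and
$\dim H^1_c(C,\HH^{\otimes3}\otimes\Q_l)$ are at most $\beta$. Then there is a
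positive integer $\rho\le q^{\beta^c}$, independent of $l$, which kills every
element $v\in(\HH_{\bar\eta}\otimes\Q_l/\Z_l)^{I_x}$ with $P(\Phi)v=0$.
\end{prop}

\begin{proof}
Put $\G=\HH^{\otimes3}$. Let $l^a>1$ be the order of $v$, and regard $v$ as an
element of $\HH_{\bar\eta}/l^a$ which is not divisible by $l$. Then
$u=v^{\otimes3}\in(\G_{\bar\eta}/l^a)^{I_x}$ also has order $l^a$.
Let $P^{[3]}$ be the characteristic polynomial of the third tensor power of the
companion matrix of $P$. It is a Weil polynomial with weights $\ge3w+3$, and
$P^{[3]}(\Phi)u=0$ by the Cayley-Hamilton theorem.

By (\ref{Invariants}), $u$ lies in the middle term of the exact sequence
$$0\to H^1_c(C,\G)/l^a\to H^1_c(C,\G/l^a)\to H^2_c(C,\G)[l^a]\to0.$$
The module $H^1_c(C,\G)$ is torsion-free because $H^0_c(C,\G/l)=0$. So it is
killed by $Q_1(\Phi)$, where $Q_1$ is the polynomial of Lemma \ref{LFunction} for
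$\G$. The module $H^2_c(C,\G)$ is a quotient of $\G_{\bar o}(-1)$ for
$o\in C(\F_q)$. So it is killed by $Q_2(\Phi)$, where $Q_2$ is the characteristic
polynomial of $\Phi$ on this free module. The polynomial $Q_1Q_2$ is independent
of $l$ and has weights $\le3w+2$. By Lemma \ref{Resultant}, $l^a$ divides
$\rho:=|\Res(P^{[3]},Q_1Q_2)|$.
\end{proof}

\subsection{Torsion in the cohomology of smooth varieties}

\begin{prop}
\label{GabberFinite}
Let $X\subset\PP^m_{\F_q}$ be smooth, closed, of pure dimension $n$ and of degree
$\le d$. There is a positive integer $D_X\le q^{d^c}$ which kills the torsion of
$H^*(X,\Z_l)$ for all $l$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Fix $\kappa\in\{2,3,5\}$
prime to $q$. It suffices to treat the primes $l\ne\kappa$, since we can multiply
the integers obtained from two values of $\kappa$. We may also replace $\F_q$ by
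an extension of degree $\le d^c$.

The ideal sheaf of $X$ is generated in degree $\le d^c$. By Bertini's theorem,
the Jacobian criterion and Lemma \ref{Elimination}, we may therefore assume that
there are forms $h$ and $g$ over $\F_q$, of degrees $1$ and $\kappa$, whose zero
schemes are transversal to $X$. Put $Y=X\cap(h=0)$ and $U=X\setminus Y$.
By Lemma \ref{Elimination} again, there is an open subset
$C\subset\A^1\setminus\{0\}$, missing at most $d^c$ geometric points, such that
$(h^\kappa+sg=0)$ is transversal to $X$ for $s\in C$. We may assume
$C(\F_q)\ne\emptyset$, so that $(C,0)$ is a pointed curve.

{\em Step 1.} We embed $H^n_c(U,\Q_l/\Z_l)$ in the local invariants of a system
of weight $n$. Let $\widehat X\subset\A^{m+1}$ be the affine cone over $X$, and put
$$W=\{(z,s)\in\widehat X\times\A^1\mid h(z)^\kappa+sg(z)=1\}.$$
This is an affine variety, and the projection $f\colon W\to\A^1$ is smooth of
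relative dimension $n$. The group $\mu_\kappa$ acts on $W$ by scaling $z$.
Consider the idempotent
$\varepsilon=1-\kappa^{-1}\sum_{\zeta\in\mu_\kappa}[\zeta]$.

For $s\in C$, the fiber $W_s$ is the complement of the ramification locus in the
cyclic cover $X_s\colon y^\kappa=h^\kappa+sg$ of $X$. These covers form a smooth
projective family over $C$. Since $\varepsilon$ kills the cohomology of the
ramification locus, we have
$\varepsilon H^i_c(W_s,\F_l)=\varepsilon H^i(X_s,\F_l)$. This group vanishes for
$i<n$ by Artin's vanishing theorem, and then for $i>n$ by Poincar\'e duality on
$X_s$. Hence $\HH:=\varepsilon R^nf_!\Z_l|_C$ is lisse and free, and
$\HH/l^a=\varepsilon R^nf_!(\Z/l^a)|_C$. It is pure of weight $n$, with Frobenius
traces $(-1)^n(\#X_s-\#X)$, so it is a system of weight $n$. Its rank and
$\dim H^1_c(C,\HH^{\otimes3}\otimes\Q_l)$ are at most $d^c$, by
Lemma \ref{KnownBounds} (3) applied to $W_s$ and to the triple fiber product of
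$W$ over $C$.

We have $R^if_!(\Z/l^a)=0$ for $i<n$. As $W$ is smooth and affine of dimension
$n+1$, it follows that
$$H^0_c(\A^1,R^nf_!(\Z/l^a))=H^n_c(W,\Z/l^a)=0.$$
Thus the specialization map of $R^nf_!(\Z/l^a)$ at $0$ is injective. Since
$W_0=\mu_\kappa\times U$, we obtain a $\Phi$-equivariant injection
\begin{equation}
\label{Embedding}
 H^n_c(U,\Q_l/\Z_l)\hookrightarrow(\HH_{\bar\eta}\otimes\Q_l/\Z_l)^{I_0}.
\end{equation}

{\em Step 2.} For $j<n$, the map $H^j(X,\Z_l)\to H^j(Y,\Z_l)$ is injective.
The torsion subgroups of $H^j(X,\Z_l)$ and $H^{2n+1-j}(X,\Z_l)$ are dual to each
other. So it remains to treat a torsion element $\tau\in H^{n+1}(X,\Z_l)$.

Let $P,Q,Q',Q''$ be the characteristic polynomials of $\Phi$ on
$$H^{n-1}(Y,\Q_l)(-1),\quad H^n(X,\Q_l),\quad H^n(Y,\Q_l),\quad H^{n-1}(Y,\Q_l).$$
They are independent of $l$, of degree $\le d^c$, and of weights $n+1,n,n,n-1$.
The Gysin map $H^{n-1}(Y,\Z_l)(-1)\to H^{n+1}(X,\Z_l)$ is surjective, so
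$D_YP(\Phi)\tau=0$. We use the exact sequences
$$0\to H^j(\Z_l)\otimes\Q_l/\Z_l\to H^j(\Q_l/\Z_l)
  \to H^{j+1}(\Z_l)_{\rm tors}\to0$$
for $X$ and $Y$. Lift $\tau$ to $y\in H^n(X,\Q_l/\Z_l)$. Then
$y_1=D_YQ(\Phi)y$ is killed by $P(\Phi)$. The element $D_YQ'(\Phi)y_1$ restricts
to zero on $Y$, so it comes from some $z\in H^n_c(U,\Q_l/\Z_l)$. The element
$P(\Phi)z$ comes from $H^{n-1}(Y,\Q_l/\Z_l)$, so $z_1=D_YQ''(\Phi)z$ is killed by
$P(\Phi)$.

By (\ref{Embedding}) and Proposition \ref{KeyProp}, we have $\rho z_1=0$ with
$\rho\le q^{d^c}$ independent of $l$. Therefore $\rho D_Y^3\tau$ is killed by
$(QQ'Q'')(\Phi)$ as well as by $P(\Phi)$. We conclude by Lemma \ref{Resultant}.
\end{proof}

\subsection{The monodromy operator on a lattice}
\label{SubsectionLattice}

Let $(C,x)$ be a pointed curve. Let $t$ be a function with a zero of order
$e\ge1$ at $x$ such that $t(1+432t)$ is a unit on $C$. Then $y^2+zy=z^3+t$ defines
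an elliptic curve $\E$ over $C$. Its discriminant is $-t(1+432t)$, and it has
split multiplicative reduction of type $I_e$ at $x$.

Let $f\colon Z\to C$ be smooth and projective of relative dimension $n\le m$.
We say that these data have {\em size} $\le\beta$ if $e\le\beta$, and if
$\beta(\,\cdot\,)\le\beta$ for the fiber products $Z^a\times_C\E^b$ over $C$
($a\le3$, $b\le3n$) and for their fibers.

Let $V$ be $H^w(Z_{\bar\eta},\Z_l)$ modulo torsion. Assume that $I_x$ acts on $V$
through its quotient $\Z_l(1)$, and that the generator $S$ of this quotient
satisfies $(S-1)^{n+1}=0$ on $V$. Put $\N=\log S$, so that $\N\Phi=q\Phi\N$.
Write $V\otimes\Q_l=\bigoplus_jV_j$ according to the weights of $\Phi$.
By \cite{WeilII}, 1.8.4, the map $\N^r\colon V_{w+r}\to V_{w-r}$ is bijective.
Let $\Gr_jV$ be the graded pieces of the filtration
$V\cap\bigoplus_{i\le j}V_i$ of $V$.

\begin{prop}
\label{LatticeProp}
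If the data have size $\le\beta$, there is a positive integer
$\rho\le q^{\beta^c}$, independent of $l$, such that
$\rho\cdot\Gr_{w-r}V\subset\N^r(\Gr_{w+r}V)$ for all $w$ and $1\le r\le n$.
\end{prop}

\begin{proof}
We may fix $w$ and $r$. Let $\Pi$ be the characteristic polynomial of $\Phi$ on
$\bigoplus_{i=0}^nH^1_c(C,R^wf_*\Q_l)(-i)$. By Lemma \ref{LFunction}, we have
$\Pi=\prod_j\Pi_j$, where $\Pi_j$ is a Weil polynomial of weight $j$ independent
of $l$. The space $\ker\N^{i+1}/\ker\N^i$ embeds in $(\ker\N)(-i)$, so
(\ref{Invariants}) shows that $\Pi(\Phi)$ kills $V$. Hence $\Pi_j(\Phi)$ kills
$V_j$. Put $\rho_0=\prod_{j<j'}|\Res(\Pi_j,\Pi_{j'})|$. Then $\rho_0$ times the
projection onto $V_j$ lies in $\Z[\Phi]$, and so preserves $V$. It is therefore
enough to find $\rho_1\le q^{\beta^c}$, independent of $l$, such that
\begin{equation}
\label{Claim}
 v\in V_{w+r},\quad \N^rv\in V\quad\Longrightarrow\quad\rho_1v\in V.
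\end{equation}

Let $L=H^1(\E_{\bar\eta},\Z_l)$. It has a basis $e_0,e'$ with
$$\N e_0=0,\quad \N e'=e\cdot e_0,\quad \Phi e_0=e_0,\quad
  \Phi e'=qe'+\gamma e_0$$
for some $\gamma\in\Z_l$. Put $e_1=e^{-1}(e'+\gamma e_0/(q-1))$. Then
$\N e_1=e_0$ and $\Phi e_1=qe_1$. For $0\le i\le r-1$, put
$$f_i=\N^{r-1-i}\big(e_1^{\otimes(r-1)}\big)/(r-1)!
  \ \in L^{\otimes(r-1)}\otimes\Q_l.$$
We have $f_0=e_0^{\otimes(r-1)}$ and $\Phi f_i=q^if_i$.

The lattice $G=V\otimes L^{\otimes(r-1)}$ is the stalk of a system of weight
$w+r-1$. For $v$ as in (\ref{Claim}), define
$$u=\sum_{i=0}^{r-1}(-1)^i\N^iv\otimes f_i\ \in G\otimes\Q_l.$$
The map $v\mapsto u$ commutes with $\Phi$, so $\Pi_{w+r}(\Phi)u=0$. Moreover
$\N u=(-1)^{r-1}\N^rv\otimes f_{r-1}$. Hence $\N(a_0u)\in G$ for
$a_0=(r-1)!\,(e(q-1))^{r-1}$.

Let $a_1$ be a common denominator of the first $2n$ coefficients of the power
series $X/\log(1+X)$. Since $(S-1)^{2n}=0$ on $G$, we get $(S-1)(a_0a_1u)\in G$.
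Thus the class of $a_0a_1u$ in $G\otimes\Q_l/\Z_l$ is fixed by $I_x$, and it is
killed by $\Pi_{w+r}(\Phi)$. We apply Proposition \ref{KeyProp}; the dimensions
occurring there are at most $\beta^c$ by the K\"unneth formula and the Leray
spectral sequence. We obtain $\rho_2\le q^{\beta^c}$, independent of $l$, with
$\rho_2a_0a_1u\in G$.

Finally, let $\lambda$ be the linear form on $L\otimes\Q_l$ with
$\lambda(e_0)=q-1$ and $\lambda(e_1)=0$. It is integral on $L$, and
$1\otimes\lambda^{\otimes(r-1)}$ sends $u$ to $(q-1)^{r-1}v$. This proves
(\ref{Claim}) with $\rho_1=(q-1)^{r-1}\rho_2a_0a_1$.
\end{proof}

\section{A construction using the arithmetic B\'ezout inequality}
\label{SectionConstruction}

Let $\X$ be as in Theorem \ref{MainTheorem}. The weight spectral sequence is not
changed by an extension of $\O_K$ in which $\pi$ remains a uniformizer. So we
assume in this section that $F$ is algebraically closed.

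\subsection{A parameter space}

A {\em semistable family} $(B,t,\Y)$ consists of an integral affine scheme $B$ of
finite type over $\Z$, a nonzero function $t$ on $B$, and a closed subscheme
$\Y\subset\PP^m_B$ of relative dimension $n$ with effective Cartier divisors
$\Y_1,\ldots,\Y_r$, subject to the following condition. Locally on $\Y$, there are
a nonempty set $I\subset\{1,\ldots,r\}$ and a smooth morphism to the hypersurface
$\prod_{i\in I}z_i=t$ in $\A^I_B$, such that $\Y_i$ is $(z_i=0)$ for $i\in I$ and
is empty for $i\notin I$.

Such a $\Y$ is flat over $B$, and smooth where $t\ne0$. We call it a {\em model}
of $\X$ if we are given a morphism $\Spec\O_K\to B$ which pulls back $t$ to $\pi$,
$\Y$ to $\X$, and the $\Y_i$ to the components of $\X_F$. We then write $y_0\in B$
for the image of the closed point.

For a polynomial $G$ over $\Z$, let $|G|$ be the sum of the absolute values of its
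coefficients.

\begin{prop}
\label{Model}
There is a model of $\X$ in which $B$ is an irreducible component of a closed
subset of $\A^M_\Z$ defined by polynomials $G$ with $M,\ \deg G,\ \log|G|\le d^c$,
and $t$ is one of the coordinates.
\end{prop}

\begin{proof}
We record the semistability of $\X$ in identities between forms over $\O_K$ in
$x_0,\ldots,x_m$, and then make their coefficients into variables.

Let $X_1,\ldots,X_r$ be the components of $\X_F$, so that $r\le d$. Let $\I$ be the
ideal sheaf of $\X$. Choose $\mu\le d^c$ such that the ideal sheaves of $\X_F$ and
of the $X_i$ in $\PP^m_F$ are $\mu$-regular. By flatness, $\I(r\mu)$ is generated
by global sections and has no higher cohomology.

{\em The components.} The line bundle $\O_{\X}(-X_i)(\mu)$ is generated by the
forms of degree $\mu$ vanishing on $X_i$. Choose $n+1$ general such forms
$f_{i0},\ldots,f_{in}$. For each closed point $y\in\X_F$, there is then an index
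$j$ such that every $f_{ij}$ is a local equation of $X_i$ at $y$. Indeed, each new
value of $j$ lowers the dimension of the set of points where this fails.
As $H^1(\I(r\mu))=0$, there are forms $g_{ijj'}$ such that
\begin{equation}
\label{Identity1}
 G_{ijj'}=f_{ij'}\prod_{i'\ne i}f_{i'j}-\pi g_{ijj'}
\end{equation}
vanishes on $\X$. Put $g_j=g_{1jj}$ and $G^{(j)}=G_{1jj}$. Let
$(G_\lambda)_{\lambda\in\Lambda}$ consist of the $G_{ijj'}$ together with a basis
of $H^0(\I(r\mu))$.

{\em The charts.} Let $y$ and $j$ be as above, so that $g_j(y)\ne0$. Put
$I=\{i\mid y\in X_i\}$. Choose $i_0\in I$ and a coordinate $x_k$ not vanishing at
$y$. Put $z_i=f_{ij}/x_k^\mu$ for $i\in I\setminus\{i_0\}$, and define $z_{i_0}$ by
$$\prod_{i\in I}z_i=g_j^{-1}\prod_{i=1}^rf_{ij}.$$
Since $\X$ is regular, $\I$ is generated at $y$ by the $G_\lambda$ with $\lambda$
in a set $\Lambda_y$ of $m-n$ elements.

If $\#I=1$, let $\mathcal S$ be the list of functions $G_\lambda/x_k^{r\mu}$ for
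$\lambda\in\Lambda_y$. If $\#I\ge2$, then $G^{(j)}/g_j\equiv-\pi$ modulo the square
of the maximal ideal of $\PP^m_{\O_K}$ at $y$. So we may take $G^{(j)}$ as one of
the generators, and we let $\mathcal S$ consist of the other $m-n-1$ functions
$G_\lambda/x_k^{r\mu}$ and of the $z_i$ for $i\in I$. In both cases $\mathcal S$
together with $\pi$ is part of a regular system of parameters at $y$. Hence a
maximal minor of the Jacobian matrix of $\mathcal S$ is nonzero at $y$.
Multiplying it by powers of $x_k$ and $g_j$, we get a form $J_y$ of degree
$\le d^c$.

The kernel of $\O^{\Lambda}\to\I(r\mu)$ is flat over $\O_K$, and its restriction to
$\PP^m_F$ is $1$-regular. So it is generated by linear syzygies. By Cramer's rule,
there is a form $\Delta_y$ of degree $\le\#\Lambda$ with $\Delta_y(y)\ne0$ and
\begin{equation}
\label{Identity2}
 \Delta_yG_\lambda=\sum_{\lambda'\in\Lambda_y}a_{y\lambda\lambda'}G_{\lambda'}
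 \qquad(\lambda\in\Lambda).
\end{equation}
Put $h_y=x_kg_jJ_y\Delta_y\prod_{i\notin I}f_{ij}$. The forms $G_\lambda$ and $h_y$
have no common zero in $\PP^m_F$. By Lemma \ref{KnownBounds} (2) and Nakayama's
lemma, there are $\delta\le d^c$, a set $\Sigma$ of at most $d^c$ points $y$, and
identities
\begin{equation}
\label{Identity3}
 x_k^\delta=\sum_{\lambda\in\Lambda}b_{k\lambda}G_\lambda
 +\sum_{y\in\Sigma}b'_{ky}h_y\qquad(0\le k\le m).
\end{equation}

{\em The family.} Keep only the points $y\in\Sigma$. Replace $\pi$ by a variable
$t$, and replace the coefficients of the forms $f,g,G,\Delta,a,b,b'$ by further
variables. Define $z_i$, $J_y$ and $h_y$ by the same formulas as before.
Comparing coefficients in (\ref{Identity1})--(\ref{Identity3}) gives equations
over $\Z$. Each side of each identity is a sum of at most $d^c$ products of at most
$d^c$ forms or partial derivatives of forms, all of degree $\le d^c$. So the
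equations satisfy the stated bounds. The original coefficients give an
$\O_K$-valued solution. Let $B$ be an irreducible component, with its reduced
structure, through which this solution factors.

Define $\Y$ by the $G_\lambda$, and $\Y_i\subset\Y$ by $f_{i0},\ldots,f_{in}$.
By (\ref{Identity3}), the open sets $(h_y\ne0)$ cover $\Y$. By (\ref{Identity2}),
$\Y$ is defined on such a set by the $G_\lambda$ with $\lambda\in\Lambda_y$.
Since $J_y$ is invertible there and $G^{(j)}/g_j=\prod_{i\in I}z_i-t$, the $z_i$
give the required smooth morphism. In particular $t$ is not a zero divisor on
$\Y$. Then (\ref{Identity1}) gives $g_jf_{ij'}=g_{ijj'}f_{ij}$ on $\Y$. Hence $\Y_i$
is defined by $f_{ij}$ alone where $g_j\ne0$, as required.
\end{proof}

\subsection{Points and curves over small fields}

\begin{prop}
\label{Specialization}
Let $(B,t,\Y)$ be as in Proposition \ref{Model}. For each prime $l\ne p$, there are
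prime powers $q,q'\le\exp\exp(d^c)$, prime to $l$, and the following data.
\begin{enumerate}
\item A point $x\in B(\F_q)$ lying on an irreducible closed subset of $(t=0)$ which
contains $y_0$.
\item A point $b\in B(\F_{q'})$ with $t(b)\ne0$.
\item Under the assumption of Theorem \ref{MainTheorem} {\rm (2)}, a pointed curve
$(C,\tilde x)$ over $\F_q$ and a morphism $C\cup\{\tilde x\}\to B$ sending
$\tilde x$ to $x$, such that the pullbacks of $t$ and $\Y$ are data as in
\S\ref{SubsectionLattice}, of size $\le\exp(d^c)$.
\end{enumerate}
As $l$ varies, two choices of these data suffice.
\end{prop}

\begin{proof}
Call a real number {\em small} if it is at most $\exp(d^c)$.

{\em Heights.} Let $h$ be the Faltings height of cycles on $\PP^M_\Z$ for the
Fubini-Study metric. We use the following facts (\cite{BGS}, \S\S3.1--3.3).
The height is additive, and nonnegative on effective cycles. We have
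$h(\PP^M_\Z)\le M^2$, and $h(T)=\deg T\cdot\log p_0$ for a cycle $T$ in the fiber
over a prime $p_0$. If $T$ is integral and $G$ is a form over $\Z$ not vanishing on
$T$, then
$$h(\operatorname{div}G|_T)\le\deg G\cdot h(T)+\deg T_\Q\cdot\log|G|.$$

Homogenize the equations of Proposition \ref{Model} by a variable $u_0$. Let
$\delta$ bound $\deg G$ and $\log|G|$ for all of them, and put
$\omega(T)=h(T)+\delta\deg T_\Q$. Intersecting with one of the equations multiplies
$\omega$ by at most $\delta+1$. Start with the cycle $\PP^M_\Z$, and replace each
component on which some equation does not vanish by the divisor of that equation.
After $M+2$ such steps, the support of the cycle is the common zero set.
Hence $\omega(\overline B)\le(\delta+1)^{M+2}(M^2+\delta)$ is small, where
$\overline B$ is the closure of $B$.

Let $Z$ be an irreducible component of $(t=0)\subset B$ containing $y_0$. The cycles
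$$\overline B,\qquad\operatorname{div}(tu_0)|_{\overline B},\qquad
  \operatorname{div}(u_0)|_{\overline Z}$$
all have small $\omega$. Call an integral scheme {\em vertical} if it lies over a
single prime, and {\em horizontal} otherwise. Call a prime {\em exceptional} if one
of these three cycles has a vertical component over it. The sum of the logarithms
of the exceptional primes is small. So there are two small primes which are not
exceptional. Let $p'$ be one of them with $p'\ne l$. The rest of the construction
depends on $l$ only through $p'$.

All fibers of $B$ and $Z$ over $\Z$ are equidimensional of small degree.
By Lemmas \ref{KnownBounds} (3) and \ref{Points}, every point chosen below can
therefore be taken of small degree over the prime field.

{\em The point $b$.} If $B$ is vertical, it lies over $p$, and $\log p$ is small.
Take $b$ in $B[1/t]$. If $B$ is horizontal, then $B\otimes\F_{p'}$ is nonempty and
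$t$ vanishes on none of its components. Take $b$ in $B[1/t]\otimes\F_{p'}$.

{\em The point $x$.} Under the assumption of Theorem \ref{MainTheorem} (2), we
also find an equidimensional closed subset $V\ni x$ of a fiber of $B$, of small
degree, such that $t$ vanishes on no component of $V$.

Suppose first that $Z$ is horizontal. This is the case if $p=0$ or
$p>\exp\exp(d^c)$. Then $Z\otimes\F_{p'}$ is nonempty. Take $x$ in it, and put
$V=B\otimes\F_{p'}$.

Suppose next that $Z$ is vertical, so that $\log p$ is small. For (1) alone, take
$x\in Z$. If $B$ is vertical, keep this $x$ and put $V=B$.

There remains the case where $B$ is horizontal, $Z$ is vertical, and
$v_K(p)>k:=\deg\overline B_\Q$. Here $v_K(p)=\infty$ is allowed. We claim that $t$
is nonzero on some component $V$ of $B\otimes\F_p$ through $y_0$. Suppose not.
On the normalization of $\overline B$, the fiber over $p$ has degree $k$, so its
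multiplicities are at most $k$. Hence $t^k/p$ is integral over $\O_{B,y_0}$.
This gives a relation
$$t^{ks}+a_1p\,t^{k(s-1)}+\cdots+a_sp^s=0,\qquad a_i\in\O_{B,y_0}.$$
Its image in $\O_K$ shows that $v_K(p)\le k$, a contradiction. Now take $x$ on a
component of $V\cap(t=0)$ containing $y_0$.

{\em The curve.} Suppose $\dim V\ge2$. The number of geometric components of $V$
and of $V\cap(t=0)$ is small, and they have positive dimension. Hence, once $\F_q$
has more elements than this number, there is a rational hyperplane through $x$
containing none of them. Intersect $V$ with it. Repeating this, we reach
$\dim V=1$ without increasing the degree.

Let $\Gamma$ be a geometric component of $V$ through $x$, and $\tilde x$ a point of
its normalization above $x$. Remove from $\Gamma$ its singular points and the zeros
of $t(1+432t)$, and call the result $C$. The number of points removed is small, and
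so is the order of $t$ at $\tilde x$. After an extension of $\F_q$ of small degree,
$(C,\tilde x)$ is a pointed curve.

The fiber products of \S\ref{SubsectionLattice} extend over $\Gamma$, using $\Y$ and
the Weierstrass equation. Each is a disjoint union of at most $c$ affine pieces,
defined by equations of small degree in at most $d^c$ variables. By
Lemma \ref{KnownBounds} (3), their Betti numbers and those of their fibers are
small. They remain small when a small number of fibers is removed.
\end{proof}

\section{Degeneration of the weight spectral sequences}
\label{SectionDegeneration}

The function $t$ may have a multiple zero on the curve just constructed. We
therefore use the weight spectral sequence of C.\ Nakayama for log varieties.

Let $(B,t,\Y)$ be a semistable family. In the next lemma all points are taken in
$B[1/l]$. For a geometric point $z$ of $(t=0)$, let $E_1(z)$ be the complex with
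operator $N$ formed as in \S\ref{SectionIntroduction} from the strata of the fiber
$\Y_z$.

\begin{lem}
\label{LogLemma}
\begin{enumerate}
\item The isomorphism class of $(E_1(z),d_1,N)$ is constant on each connected
subscheme of $(t=0)$.
\item Let $x\in B(\F_q)$ with $t(x)=0$. There is a spectral sequence
$E_1(x)\Rightarrow H^*(x)$, equivariant for the log fundamental group of $x$.
If $T$ generates the quotient $\Z_l(1)$ of the log inertia group, then $N$ induces
$T-1$ on the graded pieces of $H^*(x)$, up to sign.
\item The $\Z_l$-module $H^w(x)$ is isomorphic to $H^w(\Y_b,\Z_l)$ for every
geometric point $b$ with $t(b)\ne0$.
\item Let a pointed curve $(C,\tilde x)$ map to $B$, with $\tilde x\mapsto x$ and
with $t$ vanishing to finite order $e$ at $\tilde x$. Then
$H^w(x)\cong H^w(\Y_{\bar\eta},\Z_l)$ compatibly with the decomposition group at
$\tilde x$, and $S$ acts as $T^e$.
\end{enumerate}
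\end{lem}

\begin{proof}
The intersections of the $\Y_i$ are smooth and proper over $(t=0)$, which gives (1).

Give $B$ and $\Y$ the log structures defined by $t$ and by the divisors $\Y_i$.
The local charts show that $f\colon\Y\to B$ is a log smooth and exact morphism of
fs log schemes. Its fiber at $x$ is a proper simple normal crossing log variety over
the standard log point. So (2) is the construction of \cite{NakayamaDeg}, \S1; see
also \cite{NakkajimaSigns} for the description of $d_1$ and $N$.

For a proper, log smooth and exact morphism, the sheaves $R^wf_*(\Z/l^a)$ on the
Kummer \'etale site commute with base change (\cite{NakayamaI}, Theorem 5.1), and
they are locally constant and constructible (\cite{NakayamaII}, Theorem 13.1).
In the limit over $a$, their stalks are $H^w(x)$ at $x$ and $H^w(\Y_b,\Z_l)$ at $b$.
Since $B[1/l]$ is connected, (3) follows. Pulling back to the henselization at
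$\tilde x$ gives (4), because $t$ is a unit times the $e$-th power of a uniformizer.
\end{proof}

\begin{prop}
\label{PropDegeneracy}
Let $(B,t,\Y)$ be a model of $\X$, and let $x,b$ be points as in
Proposition \ref{Specialization} {\rm (1), (2)}, over arbitrary finite fields
$\F_q,\F_{q'}$. There is a positive integer $D_1\le(qq')^{d^c}$ which satisfies
Theorem \ref{MainTheorem} {\rm (1)} for all $l\ne p$ prime to $qq'$. It also kills
the torsion of $E_s(x)$ and the differentials of $E_s(x)$ for $s\ge2$.
\end{prop}

\begin{proof}
By flatness, the fibers of $\Y$ have degree $\le d$. By B\'ezout's inequality,
$\Y_x$ has at most $d^c$ strata, each of degree $\le d^c$. Apply
Proposition \ref{GabberFinite} to these strata and to $\Y_b$. By
Lemma \ref{LogLemma}, we obtain $D_0\le(qq')^{d^c}$ killing the torsion of
$E_1\cong E_1(x)$ and of $H^*(\X_{K^{\sep}},\Z_l)\cong H^*(x)$.

Let $P_j$ be the characteristic polynomial of $\Phi$ on
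$\bigoplus_iE_1^{i,j}(x)\otimes\Q_l$. It is a Weil polynomial of weight $j$ and of
degree $\le d^c$, independent of $l$. The operator $D_0P_j(\Phi)$ kills
$E_s^{i,j}(x)$ for every $s$. Put
$$\rho=D_0\prod_{j<j'}|\Res(P_j,P_{j'})|.$$
For $s\ge2$, the differential $d_s$ of $E_s(x)$ changes $j$, so its image is killed
by $\rho$. It vanishes for $s>2n$.

Let $z\in E_2^{i,j}(x)$ be a torsion element. Then $\rho^{2n}z$ survives to a
torsion element $\bar z\in E_\infty^{i,j}(x)$. Lift $\bar z$ to $y\in H^{i+j}(x)$.
After tensoring with $\Q_l$, the element $y$ lies in the previous step of the
filtration. So $\prod_{j'<j}P_{j'}(\Phi)y$ is torsion, and is killed by $D_0$.
Lemma \ref{Resultant} now gives $\rho\bar z=0$. Thus $\rho^{2n+1}z$ lies in a
submodule which is a successive extension of images of the $d_s$ with
$2\le s\le2n$. Hence $D_1:=\rho^{4n+1}$ kills the torsion of $E_2(x)\cong E_2$.

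Both spectral sequences degenerate at $E_2$ after tensoring with $\Q_l$. For
$E(x)$ we have just seen this. For $E$ it follows by comparing ranks, as the
$E_2$-terms and the abutments are isomorphic. So in both of them the image of $d_s$
is torsion for $s\ge2$, and the torsion of $E_{s+1}$ is a subquotient of that of
$E_s$. Therefore $D_1$ kills all these groups.
\end{proof}

\section{Proof of Theorem \ref{MainTheorem}}
\label{SectionProof}

\begin{prop}
\label{MainProp}
In the situation of Proposition \ref{PropDegeneracy}, suppose that we are also given
a curve as in Proposition \ref{Specialization} {\rm (3)}, with data of size
$\le\beta$. Then there is a positive integer $D\le(qq')^{(d\beta)^c}$ which
satisfies the conclusions of both parts of Theorem \ref{MainTheorem} for all
$l\ne p$ prime to $qq'$.
\end{prop}

\begin{proof}
By Lemma \ref{LogLemma} (1), we may work with $E_2(x)$. We may assume $1\le r\le n$.
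Let $V$ be $H^w(x)$ modulo torsion. By Lemma \ref{LogLemma} (2) and (4), $V$
satisfies the assumptions of \S\ref{SubsectionLattice}, and the spectral sequence
induces the filtration by weights on $V\otimes\Q_l$. On the graded pieces,
$\N=\pm eN$. In particular $N^r$ is bijective after tensoring with $\Q_l$. So its
kernel is torsion, and is killed by $D_1$.

The space $E_2^{w-j,j}(x)\otimes\Q_l$ contains three lattices: the image $A_j$ of
$E_2^{w-j,j}(x)$, the image $A'_j$ of $E_\infty^{w-j,j}(x)$, and $\Gr_jV$.
We have
$$D_1^{2n}A_j\subset A'_j\subset A_j,\qquad
  D_1^{2n}\Gr_jV\subset A'_j\subset\Gr_jV.$$
The first chain holds because $D_1$ kills the higher differentials. For the second,
note that the quotient of $H^w(x)$ by the $j$-th step of its filtration is a
successive extension of at most $2n$ terms of $E_\infty(x)$, for $|j-w|\le n$.
So its torsion is killed by $D_1^{2n}$.

With $\rho$ as in Proposition \ref{LatticeProp}, we obtain
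$$\rho D_1^{4n}A_{w-r}\subset\rho D_1^{2n}\Gr_{w-r}V
  \subset N^r\big(D_1^{2n}\Gr_{w+r}V\big)\subset N^rA_{w+r}.$$
Hence $D=\rho D_1^{4n+1}$ kills the cokernel of $N^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Take the model of Proposition \ref{Model} and the two choices of data of
Proposition \ref{Specialization}. Apply to each choice
Proposition \ref{PropDegeneracy}, or Proposition \ref{MainProp} under the assumption
of (2). Since $\log q$, $\log q'$ and $\beta$ are at most $\exp(d^c)$, the product of
the two resulting integers is at most $\exp\exp(d^c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SharpTheorem} {\rm (1)}]
Here the component $Z$ in the proof of Proposition \ref{Specialization} is
horizontal. Choose $z\in Z(\C)$ and $b\in B[1/t](\C)$. By Lemma \ref{LogLemma} and
the comparison theorem, $(E_1,d_1,N)$ is obtained by tensoring with $\Z_l$ from the
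corresponding complex of singular cohomology groups over $\Z$ of the strata of
$\Y_z$. Likewise $H^w(\X_{K^{\sep}},\Z_l)\cong H^w(\Y_b(\C),\Z)\otimes\Z_l$.

View $\PP^m(\C)$ as the real algebraic set of hermitian projectors of rank one.
Then $\Y_b(\C)$ and each component of $\Y_z(\C)$ is the zero set of one real
polynomial of degree $\le d^c$. So there is a triangulation with at most $d^c$
simplices in which all of them are subcomplexes (\cite{BPR}, Theorem 5.43 and
Chapter 11). The coboundary maps, the restriction maps and the cap products with the
fundamental cycles of the strata are given by integer matrices of total bit length
$\le d^c$.

From these matrices we obtain the Gysin maps, $E_1$, $E_2$ and the cokernel of $N^r$
in at most $c$ steps. Each step consists of taking kernels, cokernels, composites,
or inverses of isomorphisms of finitely presented abelian groups. Such a step
increases the bit length at most polynomially \cite{KB}. Hence the torsion subgroups
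of all these groups, and of $H^*(\Y_b(\C),\Z)$, have order $\le\exp(d^c)$.
The kernel and cokernel of $N^r$ are finite by Theorem \ref{MainTheorem}.
The assertions on $E_s$ and $d_s$ follow as at the end of the proof of
Proposition \ref{PropDegeneracy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SharpTheorem} {\rm (2)}]
The given forms define a smooth subscheme of $\PP^m_{\F_q(t)}$. Let $\Y$ be its
closure in $\PP^m\times\A^1$. By B\'ezout's inequality, the fibers of $\Y$ and its
standard affine charts have degree $\le d^c$.

Apply Lemma \ref{Elimination} to the given forms and the minors of size $m-n$ of
their Jacobian matrix. Outside at most $d^c$ values of $t$, the scheme $\Y$ is
locally contained in a scheme smooth of relative dimension $n$ over $\A^1$. Having
pure dimension $n+1$, it is smooth over $\A^1$ there. Let $C$ be the complement of
these values and of the zeros of $t(1+432t)$, and put $B=C\cup\{0\}$.

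Then $(B,t,\Y_B)$ is a model of $\X$. After an extension of $\F_q$ of degree
$\le d^c$, there is a rational point $b\in C$. The data on $(C,0)$ have size
$\le d^c$ by Lemma \ref{KnownBounds} (3). Now apply Proposition \ref{MainProp} with
$x=0$.
\end{proof}

\section{Some consequences}
\label{SectionConsequence}

\subsection{Coefficients modulo $l$}

The following corollary makes the results of \cite{KIto} on the weight spectral
sequence effective for projective $\X$.

\begin{cor}
Let $l\ne p$ be a prime not dividing the integer $D$ of Theorem \ref{MainTheorem};
for instance, let $l>\exp\exp(d^c)$. Then the weight spectral sequences of $\X$ with
coefficients $\Z_l$ and $\F_l$ degenerate at $E_2$. Under the assumption of
Theorem \ref{MainTheorem} {\rm (2)}, the maps $N^r$ are isomorphisms on their
$E_2$-terms.
\end{cor}

\begin{proof}
For $\Z_l$ this is immediate. Since $E_1$, $E_2$ and the abutment are torsion-free,
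the corresponding objects for $\F_l$ are their reductions modulo $l$. This gives the
assertion on $N^r$, and the degeneration follows by counting dimensions.
\end{proof}

\begin{cor}
\label{EffectiveGabber}
Let $X\subset\PP^m$ be a smooth equidimensional closed subvariety of degree $\le d$
over a separably closed field $k$. There is a positive integer
$D\le\exp\exp(d^c)$ which kills the torsion of $H^*(X,\Z_l)$ for every $l$
invertible in $k$.
\end{cor}

\begin{proof}
Apply Theorem \ref{MainTheorem} (1) to $X\otimes_kk[[t]]$.
\end{proof}

\subsection{A lower bound}

\begin{proof}[Proof of Theorem \ref{SharpTheorem} {\rm (3)}]
Let $l_1,\ldots,l_k$ be the primes $\le y$ other than $p$, and put $d=\sum_il_i$.
Choose smooth plane curves $(f_i=0)$ of degrees $l_i$ whose union has normal
crossings. Choose a form $g$ of degree $d$ vanishing at none of the crossings.
We can do this over $\C$, and by Lemma \ref{Elimination} over any finite field with
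more than $d^c$ elements. The equation $f_1\cdots f_k+tg=0$ defines a strictly
semistable curve $\X$ over the henselization at $t=0$.

In the dual graph $\Gamma$ of the geometric special fiber, the vertices $i$ and $j$
are joined by $l_il_j$ edges. Up to sign, $N\colon E_2^{-1,2}(1)\to E_2^{1,0}$ is the
map $H_1(\Gamma,\Z_l)\to H^1(\Gamma,\Z_l)$ given by the standard inner product on the
edges. By Kirchhoff's theorem, its determinant is the number of spanning trees of
$\Gamma$. By the weighted form of Cayley's formula, this number is
$d^{k-2}\prod_il_i$.

So every $l_i$ divides $D$, and $\log D\ge(1+o(1))y$ by the prime number theorem.
Since $d\le ky=o(y^2)$, we have $D\ge\exp(\sqrt d)$ for large $y$.
\end{proof}

\end{document}
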